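\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{hyp}[theorem]{Hypothesis}

\newcommand{\tlf}{\trianglelefteq}
\newcommand{\vp}{\varphi}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cof}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{Interpretability and saturation via dividing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

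\begin{abstract}
We give a short proof of the theorem of Malliaris and Shelah that no non-simple theory lies below a simple theory in the interpretability order $\tlf^*_1$. The proof uses Ramsey's theorem and two basic properties of forking, and applies to every $\tlf^*_\theta$.
\end{abstract}

\maketitle

Suppose that one theory interprets both a simple theory $T_0$ and a non-simple theory $T_1$. Malliaris and Shelah \cite[\S 7]{MS} proved in ZFC that it has models in which the $T_0$-part is as saturated as one likes, while the saturation of the $T_1$-part stays bounded. In the language of the interpretability order, $\neg(T_1 \tlf^*_1 T_0)$.

Here we prove this theorem by a direct construction. The tree property gives a consistent chain of formulas of $T_1$, each dividing over the parameters of the earlier ones. We show that any type of $T_0$ has a realization which can be added to the base at all sufficiently high levels of the chain without destroying the dividing. This is Lemma \ref{l:main}, which is proved by induction on a finite set of levels. Iterating it gives the model.

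The construction needs no Ehrenfeucht-Mostowski models, Skolem functions or partition theorems for trees. It also avoids the independence theorem and the division into the cases $TP_2$ and $SOP_2$. At no extra cost, the model of the interpreting theory can be made $\theta$-saturated for any $\theta$ fixed in advance, so we obtain $\neg(T_1 \tlf^*_\theta T_0)$ for all $\theta$, for theories of any size. The proof occupies \S\S\ref{s:div}--\ref{s:main}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{What does the theorem say?} \label{s:def}

The order $\tlf^*$ is due to Shelah \cite{Sh500}, and we use the form given in \cite[\S 1]{MS}. Theories are complete and first order, but need not be countable. We write $|T|$ for the number of formulas of $T$.

An \emph{interpretation} of $T$ in $T_*$ consists of formulas of $T_*$, without parameters, which define in each model of $T_*$ the domain, relations and functions of a model of $T$. When interpretations of $T_0$ and $T_1$ are fixed and $M \models T_*$, we denote the two interpreted models by $M^{[0]}$ and $M^{[1]}$. If $M \preceq N$ then $M^{[\ell]} \preceq N^{[\ell]}$ for $\ell = 0,1$.

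\begin{defn} \label{d:order}
Let $\theta$ be $1$ or an infinite cardinal, where all models count as $1$-saturated. We write $T_1 \tlf^*_\theta T_0$ if each sufficiently large regular $\mu$ has a \emph{witness}: a theory $T_*$ of size $\leq |T_0| + |T_1|$, with interpretations of $T_0$ and $T_1$, such that whenever $M \models T_*$ is $\theta$-saturated and $M^{[0]}$ is $\mu$-saturated, $M^{[1]}$ is $\mu$-saturated too.
\end{defn}

So, given $T_*$ and a large $\mu$, our task is to build a $\theta$-saturated $M \models T_*$ such that $M^{[0]}$ is $\mu$-saturated and $M^{[1]}$ is not. The task becomes harder as $\theta$ grows. The theorem of \cite{MS} is the case $\theta = 1$.

\section{What proofs were known?} \label{s:known}

For countable theories, and assuming a supercompact cardinal, the separation can be obtained from work on Keisler's order \cite{MS1030}. The ZFC proof in \cite{MS} uses generalized Ehrenfeucht-Mostowski models indexed by trees. The template is first enlarged so that types of branches are finitely satisfiable below the points where they split. The independence theorem then amalgamates the copies of a given type along the branches, and the Ramsey property for trees turns a common realization into a new template. Non-saturation is proved for $TP_2$, and the maximality theorem of \cite{MS1051} is quoted for $SOP_2$.

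Malliaris and Shelah later developed this method into a general separation theorem, based on shearing and again on generalized Ehrenfeucht-Mostowski models \cite{MSsep}. Ulrich \cite[\S 10]{U} obtained the case $\theta = \aleph_1$ for countable theories, by using pseudosaturation to deduce it from the case $\theta = 1$.

The constructions closest to ours concern exact saturation at singular cardinals, under set-theoretic hypotheses. Kaplan, Shelah and Simon \cite[\S 3]{KSS} approximate a model of a simple theory by an increasing sequence of sets, and add realizations of types on a final segment of the levels. They preserve an indiscernibility condition at each level by means of Ramsey's theorem, automorphisms and the independence theorem. Kaplan, Ramsey and Shelah \cite[\S 4]{KRS} treat simple reducts of arbitrary theories, so they too realize types of a simple reduct while keeping another type omitted. Our Lemma \ref{l:main} is a relative of the main lemmas of these two papers.

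We take the bookkeeping by sequences of sets from \cite{KSS, KRS}. From \cite{MS} we take the idea of realizing many copies of a type at once and then homogenizing. The use of the tree property to obstruct saturation goes back to \cite{Sh93}. Repeated application of the chain condition is familiar from the proof that dividing equals array dividing, see \cite[Proposition 2.7]{BC}. Our contribution is to preserve only the dividing of one formula at each level, and to do so by the induction in Lemma \ref{l:main}.

\section{Dividing and indiscernible sequences} \label{s:div}

This section collects the standard material we need. We work in a monster model $\mon$, saturated and strongly homogeneous to a degree exceeding all cardinals under discussion. Sets of parameters and types are small. Tuples named $\bar{b}$ may be infinite, and $x$ is a single variable. The first fact is the usual consequence of Ramsey's theorem and compactness.

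\begin{fact}[{\cite[Lemma 7.1.1]{TZ}}] \label{f:ramsey}
For any set $B$ and any sequence $\langle \bar{b}^n : n < \omega \rangle$ of tuples of equal length, there is a $B$-indiscernible sequence $\langle \bar{b}^n_* : n < \omega \rangle$ with the following property. Each formula over $B$ which holds of all increasing $m$-tuples from the first sequence holds of all increasing $m$-tuples from the second.
\end{fact}

Recall that $\vp(\bar{z}, \bar{a})$ \emph{$k$-divides} over $A$ if there are $\bar{a}^n$ for $n<\omega$, all realizing $\tp(\bar{a}/A)$, such that $\{ \vp(\bar{z}, \bar{a}^n) : n < \omega \}$ is $k$-inconsistent.

\begin{obs} \label{o:div}
In any theory, for any $\vp(\bar{z}, \bar{a})$, $k$ and $A$:
\begin{enumerate}
\item If $\vp(\bar{z}, \bar{a})$ $k$-divides over $A$, no tuple from $A$ satisfies it.
\item If it $k$-divides over each member of a nonempty chain of sets, it $k$-divides over their union.
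\item The elements $c$ such that it $k$-divides over $A \cup \{ c \}$ are exactly the realizations of some set of formulas over $A\bar{a}$.
\item If it $k$-divides over $A$, then for any $\bar{b}$ there is an $A$-indiscernible sequence $\langle \bar{a}^n \bar{b}^n : n < \omega \rangle$ beginning with $\bar{a}\bar{b}$ such that $\{ \vp(\bar{z}, \bar{a}^n) : n < \omega \}$ is $k$-inconsistent.
\end{enumerate}
\end{obs}

\begin{proof}
(1) Such a tuple would satisfy every $\vp(\bar{z}, \bar{a}^n)$.

(2) The formula $k$-divides over $A$ just when the set
\begin{align*}
\Gamma_A = {} & \{ \psi(\bar{y}^n) \leftrightarrow \psi(\bar{a}) : n < \omega, ~\psi \mbox{ a formula over } A \} \\
& \cup \{ \neg \exists \bar{z} \textstyle\bigwedge_{n \in w} \vp(\bar{z}, \bar{y}^n) : w \subseteq \omega, ~|w| = k \}
\end{align*}
is consistent, so compactness applies.

(3) Define $\Gamma_A(x)$ in the same way, allowing $\psi$ an extra free variable $x$, so that $\Gamma_A(c)$ is $\Gamma_{A \cup \{c\}}$. Take the finite conjunctions from $\Gamma_A(x)$ and quantify the $\bar{y}^n$ existentially.

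(4) Extend each of the tuples witnessing dividing to a realization of $\tp(\bar{a}\bar{b}/A)$. Apply Fact \ref{f:ramsey} over $A$, and move the first term of the resulting sequence to $\bar{a}\bar{b}$ by an automorphism over $A$.
\end{proof}

A formula $\vp(\bar{z}, \bar{y})$ has the \emph{tree property} with respect to $k$ if there are parameters indexed by the nonempty sequences in ${^{\omega >}\omega}$ such that the instances of $\vp$ along each branch are consistent, while the instances at the immediate successors of each node are $k$-inconsistent. A theory is \emph{simple} if no formula has the tree property with respect to any $k$. We will use two properties of simple theories.

\begin{fact} \label{f:simple}
Let $T$ be simple.
\begin{enumerate}
\item \emph{(Local character)} A complete $1$-type over a set $B$ does not fork over some subset of $B$ of size $\leq |T|$.
\item \emph{(Chain condition)} Suppose the partial type $p(x, \bar{b}^0)$ does not fork over $A$, and $\langle \bar{b}^n : n < \omega \rangle$ is $A$-indiscernible. Then $\bigcup_{n<\omega} p(x, \bar{b}^n)$ is consistent and does not fork over $A$.
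\end{enumerate}
\end{fact}

For (1) see \cite[\S 7.2]{TZ}. Item (2) is due to Kim \cite{Kim}; see \cite[\S 2.1 and Theorem 2.9]{BC} for its history and a published proof. The Appendix recalls its short derivation from the usual rules for forking.

\section{No simple theory is above a non-simple theory} \label{s:main}

\begin{theorem} \label{t:main}
If $T_0$ is simple and $T_1$ is not, then
\[ \neg (T_1 \tlf^*_\theta T_0) \]
for $\theta = 1$ and for every infinite cardinal $\theta$.
\end{theorem}

The theorem will follow from Conclusion \ref{c:model}. Until then we fix the following data.

\begin{hyp} \label{h:main} \emph{ }
\begin{enumerate}
\item $T_0$ is simple. The cardinal $\kappa$ is infinite and regular, and each complete $1$-type of $T_0$ does not fork over some subset of its domain of size $<\kappa$. By Fact $\ref{f:simple}(1)$, any regular $\kappa > |T_0|$ will do.
\item $\vp(\bar{z}, \bar{y})$ is a formula of $T_1$ with the tree property with respect to $k$.
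\item $T_*$ is a theory, of any size, interpreting $T_0$ and $T_1$.
\item $\mu \geq \kappa$ and $\lambda = \lambda^{<\mu} \geq 2^{|T_*|}$. By K\"onig's theorem, $\cf(\lambda) \geq \mu$.
\end{enumerate}
\end{hyp}

\begin{conv}
From now on $\mon$ is a monster model of $T_*$. Types, automorphisms, indiscernibility and dividing refer to $\mon$ unless we specify $T_0$. We identify formulas of $T_\ell$ with their translations, which include the assertion that the variables lie in $\mon^{[\ell]}$. For $A \subseteq \mon$, let $A^{[0]} = A \cap \mon^{[0]}$.
\end{conv}

We first choose the type to be omitted, by the usual pigeonhole argument.

\begin{claim} \label{c:start}
There are tuples $\langle \bar{a}_j : j < \kappa \rangle$ from $\mon^{[1]}$ such that
\[ r(\bar{z}) = \{ \vp(\bar{z}, \bar{a}_j) : j < \kappa \} \]
is consistent and each $\vp(\bar{z}, \bar{a}_j)$ $k$-divides over $\bigcup_{l<j} \bar{a}_l$.
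\end{claim}

\begin{proof}
Let $\chi = (2^{|T_*| + \kappa})^+$. By the tree property and compactness there are $\bar{d}_\nu$ in $\mon^{[1]}$, for $\nu \in {^{\kappa >}\chi}$ of successor length, such that:
\begin{itemize}
\item $\{ \vp(\bar{z}, \bar{d}_{\eta \rstr (j+1)}) : j < \kappa \}$ is consistent for each $\eta \in {^\kappa \chi}$;
\item $\{ \vp(\bar{z}, \bar{d}_{\nu^\smallfrown \langle \alpha \rangle}) : \alpha < \chi \}$ is $k$-inconsistent for each $\nu \in {^{\kappa >}\chi}$.
\end{itemize}
We choose $\eta(j)$ and $\bar{a}_j = \bar{d}_{\eta \rstr (j+1)}$ by induction on $j$. There are fewer than $\chi$ types over $\bigcup_{l<j} \bar{a}_l$, so one of them is realized by $\bar{d}_{(\eta \rstr j)^\smallfrown \langle \alpha \rangle}$ for infinitely many $\alpha$. Let $\eta(j)$ be such an $\alpha$.
\end{proof}

Fix these $\bar{a}_j$ and $r$.

\begin{defn} \label{d:approx}
An \emph{approximation} is a $\subseteq$-increasing sequence $\bar{A} = \langle A_j : j < \kappa \rangle$ of subsets of $\mon$, not necessarily continuous, such that for all $j < \kappa$:
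\begin{enumerate}[(i)]
\item $\bar{a}_l \subseteq A_j$ for every $l < j$;
\item $\vp(\bar{z}, \bar{a}_j)$ $k$-divides over $A_j$.
\end{enumerate}
We write $\bigcup \bar{A}$ for $\bigcup_{j<\kappa} A_j$, and $\bar{A} \leq \bar{B}$ when $A_j \subseteq B_j$ for all $j$.
\end{defn}

\begin{obs} \label{o:approx} \emph{ }
\begin{enumerate}
\item There is an approximation $\bar{A}$ with $|\bigcup \bar{A}| \leq \kappa$.
\item The levelwise union of a $\leq$-increasing chain of approximations is an approximation.
\item If $\bar{A}$ is an approximation, no tuple from $\bigcup \bar{A}$ realizes $r$.
\end{enumerate}
\end{obs}

\begin{proof}
Item (1) follows from Claim \ref{c:start}, and (2) from \ref{o:div}(2). For (3), a finite tuple from $\bigcup \bar{A}$ lies in some $A_j$, so it fails $\vp(\bar{z}, \bar{a}_j)$ by \ref{o:div}(1).
\end{proof}

It remains to enlarge approximations so that they realize types. The strategy is as follows. To preserve dividing at level $j$, we copy the type along an $A_j$-indiscernible sequence, realize all the copies together, and apply Ramsey's theorem. This last step moves the realization only by an automorphism over $A_j$, so it cannot undo what was achieved at lower levels. The lower levels may therefore be left to an inductive hypothesis, provided that this hypothesis covers the union of the copies. So we isolate a class of types closed under such unions.

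\begin{defn} \label{d:free}
A consistent set of formulas $p(x)$ is \emph{free over} $A$ if either
\begin{enumerate}[(a)]
\item all its parameters are in $A$, or
\item it consists of formulas of $T_0$, with parameters anywhere in $\mon^{[0]}$, and does not fork over $A^{[0]}$ in the sense of $T_0$.
\end{enumerate}
\end{defn}

\begin{obs} \label{o:free}
Suppose $p(x, \bar{b}^0)$ is free over $A$, where $\bar{b}^0$ lists its parameters, and $\langle \bar{b}^n : n < \omega \rangle$ is $A$-indiscernible. Then $\bigcup_{n<\omega} p(x, \bar{b}^n)$ is free over $A$.
\end{obs}

\begin{proof}
In case (a) the sequence is constant. In case (b) it lies in $\mon^{[0]}$ and is indiscernible over $A^{[0]}$ in the sense of $T_0$, so Fact \ref{f:simple}(2) applies.
\end{proof}

\begin{lemma} \label{l:main}
Let $\bar{A}$ be an approximation and let $i < \kappa$. Every $p(x)$ which is free over $A_i$ has a realization $c$ such that $\vp(\bar{z}, \bar{a}_j)$ $k$-divides over $A_j \cup \{ c \}$ for all $j \in [i, \kappa)$.
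\end{lemma}

\begin{proof}
Say that $c$ is \emph{safe at} $j$ if $\vp(\bar{z}, \bar{a}_j)$ $k$-divides over $A_j \cup \{ c \}$. By \ref{o:div}(3) and compactness, it is enough to prove for each finite $u \subseteq [i, \kappa)$ that
\begin{center}
$(*)_u$ \quad every $p$ free over $A_i$ has a realization which is safe at all $j \in u$.
\end{center}
We use induction on $|u|$. The case $u = \emptyset$ holds because free types are consistent.

Otherwise let $j = \max u$, and let $p = p(x, \bar{b})$ be free over $A_i$, where $\bar{b}$ lists its parameters. By \ref{o:div}(4) there is an $A_j$-indiscernible sequence $\langle \bar{a}^n \bar{b}^n : n < \omega \rangle$ beginning with $\bar{a}_j \bar{b}$ such that $\{ \vp(\bar{z}, \bar{a}^n) : n < \omega \}$ is $k$-inconsistent. Since $A_i \subseteq A_j$, Observation \ref{o:free} shows that
\[ q(x) = \bigcup_{n<\omega} p(x, \bar{b}^n) \]
is free over $A_i$. By the inductive hypothesis applied to $q$, some $c_*$ realizes $q$ and is safe at all $l \in u \setminus \{ j \}$.

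Apply Fact \ref{f:ramsey} to our sequence over $A_j \cup \{ c_* \}$, obtaining $\langle \bar{a}^n_* \bar{b}^n_* : n < \omega \rangle$. Then:
\begin{enumerate}
\item $\bar{a}^0_* \bar{b}^0_*$ realizes $\tp(\bar{a}_j \bar{b}/A_j)$, since every $\bar{a}^n \bar{b}^n$ does;
\item $c_*$ realizes $p(x, \bar{b}^0_*)$, since it realizes every $p(x, \bar{b}^n)$;
\item $\vp(\bar{z}, \bar{a}^0_*)$ $k$-divides over $A_j \cup \{ c_* \}$, since the $\bar{a}^n_*$ have the same type over this set and $\{ \vp(\bar{z}, \bar{a}^n_*) : n < \omega \}$ is still $k$-inconsistent.
\end{enumerate}
By (1), some automorphism $f$ fixes $A_j$ pointwise and sends $\bar{a}^0_* \bar{b}^0_*$ to $\bar{a}_j \bar{b}$. Let $c = f(c_*)$. By (2), $c$ realizes $p$, and by (3) it is safe at $j$. If $l \in u \setminus \{ j \}$, then $l<j$, so $f$ fixes $A_l \cup \bar{a}_l \subseteq A_j$ pointwise. As $c_*$ is safe at $l$, so is $c$.
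\end{proof}

\begin{cor} \label{c:step}
Let $\bar{A}$ be an approximation, and let $p(x)$ be either
\begin{enumerate}[(a)]
\item a complete type of $T_*$ over a subset of $\bigcup \bar{A}$ of size $< \kappa$, or
\item a complete type of $T_0$ over a subset of $(\bigcup \bar{A})^{[0]}$.
\end{enumerate}
Then there are a realization $c$ of $p$ and an approximation $\bar{B} \geq \bar{A}$ such that $\bigcup \bar{B} = \bigcup \bar{A} \cup \{ c \}$.
\end{cor}

\begin{proof}
As $\kappa$ is regular, each subset of $\bigcup \bar{A}$ of size $<\kappa$ lies in some $A_i$. Hence $p$ is free over some $A_i$, where in case (b) we use \ref{h:main}(1). Take $c$ from Lemma \ref{l:main}. Let $B_j = A_j$ for $j < i$, and $B_j = A_j \cup \{ c \}$ for $j \geq i$.
\end{proof}

\begin{concl} \label{c:model}
Under Hypothesis $\ref{h:main}$, there is a $\kappa$-saturated $M \models T_*$ of size $\leq \lambda$ such that $M^{[0]}$ is $\mu$-saturated, while $M^{[1]}$ contains the parameters of the $\vp$-type $r$ and omits it. In particular, $M^{[1]}$ is not $\kappa^+$-saturated.
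\end{concl}

\begin{proof}
We build a $\leq$-increasing chain $\langle \bar{A}^\alpha : \alpha \leq \lambda \rangle$ of approximations with $|\bigcup \bar{A}^\alpha| \leq \lambda$. Begin with \ref{o:approx}(1), and take levelwise unions at limits, by \ref{o:approx}(2). Given $\bar{A}^\alpha$, consider the types as in Corollary \ref{c:step} whose domains have size $< \mu$. There are at most $\lambda^{<\mu} \cdot 2^{<\mu} \cdot 2^{|T_*|} = \lambda$ of them. Apply the corollary to each in turn, again taking unions at limits, and call the result $\bar{A}^{\alpha+1}$.

Let $M = \bigcup \bar{A}^\lambda$. Since $\cf(\lambda) \geq \mu \geq \kappa$, each subset of $M$ of size $<\mu$ lies in $\bigcup \bar{A}^\alpha$ for some $\alpha < \lambda$. So $M$ realizes all $1$-types of $T_*$ over its subsets of size $< \kappa$. Thus $M \preceq \mon$ by the Tarski-Vaught test, and $M$ is $\kappa$-saturated. Likewise $M^{[0]}$ realizes all $1$-types of $T_0$ over its subsets of size $<\mu$, so it is $\mu$-saturated. Finally, each $\bar{a}_j$ lies in $M^{[1]} \preceq \mon^{[1]}$, so $r$ is a consistent type over at most $\kappa$ elements of $M^{[1]}$. It is omitted by \ref{o:approx}(3).
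\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a regular $\kappa > |T_0| + \theta$. Let $\mu > \kappa$, and let $T_*$ be any theory with interpretations of $T_0$ and $T_1$. As $T_1$ is not simple, Hypothesis \ref{h:main} holds for some $\vp$ and $k$, with $\lambda = 2^{\mu + |T_*|}$. Conclusion \ref{c:model} gives a $\theta$-saturated $M \models T_*$ such that $M^{[0]}$ is $\mu$-saturated and $M^{[1]}$ is not. So no $\mu > \kappa$ has a witness in the sense of Definition \ref{d:order}.
\end{proof}

\section{Discussion: two further separations} \label{s:disc}

The random graph is simple and dense linear order is not. So Theorem \ref{t:main} includes the other separation proved in \cite[\S 5]{MS}, that the random graph is not $\tlf^*_1$-maximal. We have neither used nor reproved the two minimality theorems of \cite{MS}.

Also, after Claim \ref{c:start} we never used that the formula $\vp$ is the same at all levels. This yields the next corollary. For $\tlf^*_1$ it is due to Malliaris and Shelah, see \cite{MSsep} and \cite[\S 10]{U}.

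\begin{cor}
If $T_0$ is supersimple and $T_1$ is not, then $\neg(T_1 \tlf^*_{\aleph_0} T_0)$.
\end{cor}

\begin{proof}
Now \ref{h:main}(1) holds with $\kappa = \aleph_0$. Since $T_1$ is not supersimple, it has a tree as in the definition of the tree property, with $k = 2$, except that the nodes of length $j+1$ use a formula $\vp_j(\bar{z}, \bar{y}_j)$ depending on $j$ (Casanovas \cite{Ca}; see \cite[\S 2]{U} for this formulation). By compactness the tree can be widened to ${^{\omega >}\chi}$ for any $\chi$. Read \S\ref{s:main} with $\vp_j$ in place of $\vp$ at level $j$. For any $T_*$ and $\mu$ we get an $\aleph_0$-saturated $M \models T_*$ such that $M^{[0]}$ is $\mu$-saturated and $M^{[1]}$ is not $\aleph_1$-saturated.
\end{proof}

\section{Some questions}

The argument suggests two questions which it does not answer.

\begin{enumerate}
\item Nothing in the construction makes $M$ an ultrapower. Is there a version of Lemma \ref{l:main} for regular ultrafilters, which would separate simple from non-simple theories in Keisler's order in ZFC?
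\item From $T_0$ we needed only a notion of free type which has local character and satisfies Observation \ref{o:free}. Can a weaker closure property be matched with a stronger kind of dividing, so as to separate two non-simple theories in the same way?
\end{enumerate}

\section*{Appendix: On the chain condition}

For the reader's convenience we derive Fact \ref{f:simple}(2) by a standard argument. Work in a simple theory $T$, and write $\ind$ for nonforking independence. We use extension, monotonicity, symmetry, transitivity, and finite and local character, as in \cite[\S\S 7.1--7.2]{TZ}.

\begin{proof}[Proof of Fact \ref{f:simple}(2)]
Let $\bar{b} = \bar{b}^0$, let $I = \langle \bar{b}^n : n < \omega \rangle$, and let $\chi$ be a regular cardinal greater than $|T|$ and the length of $\bar{b}$. By extension, choose realizations $c_\alpha$ of $p(x, \bar{b})$, for $\alpha < \chi$, with $c_\alpha \ind_A \bar{b}\, c_{<\alpha}$. Put $\bar{c} = \langle c_\alpha : \alpha < \chi \rangle$. By monotonicity and symmetry, $\bar{b} \ind_{A c_{<\alpha}} c_\alpha$ for each $\alpha$. Transitivity, finite character and symmetry then give $\bar{c} \ind_A \bar{b}$.

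In particular $q(\bar{x}, \bar{b}) = \tp(\bar{c}/A\bar{b})$ does not divide over $A$, so $\bigcup_n q(\bar{x}, \bar{b}^n)$ is consistent. Replace $\bar{c}$ by a realization of this union. Now each $c_\alpha$ realizes $\bigcup_n p(x, \bar{b}^n)$, and still $c_\alpha \ind_A c_{<\alpha}$.

Applying local character to the fewer than $\chi$ finite tuples from $I$, we find $\alpha < \chi$ with $I \ind_{A c_{<\alpha}} \bar{c}$. By symmetry $c_\alpha \ind_{A c_{<\alpha}} I$, and so by transitivity $c_\alpha \ind_A I$. Thus $\bigcup_n p(x, \bar{b}^n)$ is contained in $\tp(c_\alpha/AI)$, which does not fork over $A$.
\end{proof}

\end{document}
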